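# The minimal model of the operad of operads by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obradović described the minimal model of the coloured operad encoding non-symmetric operads in terms of hypergraph polytopes. We give a short, self-contained proof of this theorem over any commutative ring. The homology is computed by induction, using one triangular change of basis that works for any choice of signs.

## 1. Introduction

Let $\mathcal O$ be the $\mathbb N$-coloured operad whose algebras are non-symmetric, non-unital, reduced operads. Obradović's main result [O, Theorems 1–3] says that a dg operad $\mathcal O_\infty$, spanned by the faces of certain polytopes, is the minimal model of $\mathcal O$. This means that $\mathcal O_\infty$ is free as a graded operad, that its differential is decomposable, and that it maps to $\mathcal O$ by a quasi-isomorphism. The difficulty is in the last point: each tree $T$ gives a finite complex $C(T)$, which must be shown to have the homology of a point.

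**Previous proofs.**

- Van der Laan [L, Theorem 4.3] proved that $\mathcal O$ is Koszul, using Koszul duality for coloured operads and the homology of free algebras. As remarked in [O], the theorem follows once the cobar construction is identified with $\mathcal O_\infty$. Dehling and Vallette [DV] note that this theory extends to commutative rings.
- Obradović [O] argues directly, with a two-stage algorithm for filling cycles.
- Batanin, Markl and Obradović [BMO] use the convex realization of hypergraph polytopes [DP, CIO] and a lemma on orienting their faces.
- Ward [W, Theorem 3.14] analyses the complex of nestings of a graph directly, by induction on edges and an explicit chain homotopy.
- Kaufmann and Ward [KW] give the simplest earlier proof that I know. They filter by the size of the outermost operation and compute the first page of the spectral sequence by induction. They then identify that page, with its signs, with the chain complex of a simplex.

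The last three papers also treat structures more general than $\mathcal O$.

**What is new.** The contribution is the proof of the Lemma in Section 3. A basis element of $C(T)$ is a family of nested subtrees. Fix an extremal vertex $v$ of $T$, take the smallest subtree of the family that contains $v$, and remove $v$ from it. Inserting or deleting the resulting subtree pairs off all basis elements except those of a smaller tree. The pairs split off by a triangular change of basis.

This argument needs no spectral sequence, Künneth formula, polytope, Koszul duality, homotopy formula or sign computation. No result from the papers above is used.

**Credit for ideas.** Cancelling paired cells is the idea of discrete Morse theory [F]. For diagonals of a polygon, which correspond to linear trees, Braun and Ehrenborg [BE] separate one short diagonal and collapse the rest by a similar pairing. The language of nestings is standard [CIO, W], as is the use of determinants to handle signs [GK].

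**A correction.** The signs printed in the arXiv text of [O] need correcting, as Section 6 shows. We therefore prove the theorem for *every* choice of signs for which its statement makes sense, and we construct such a choice.

## 2. Nested trees and the theorem

Fix a commutative ring $\Bbbk$.

An *operadic tree* is a planar rooted tree, up to isomorphism, whose $k\ge1$ vertices are numbered $1,\dots,k$ and have $n_1,\dots,n_k\ge1$ inputs. Its input colours are $n_1,\dots,n_k$, and its output colour is its number of input leaves. Write $V(T)$ for the set of vertices and $E(T)$ for the set of internal edges.

The operadic trees form a basis of $\mathcal O$, in degree $0$. The composite $T\circ_iU$ is obtained by substituting $U$ for vertex $i$ of $T$. The symmetric groups renumber vertices, and the one-vertex trees are the units.

A *nest* of $T$ is a set of at least two vertices that spans a connected subtree. Two nests are *compatible* if they are disjoint or one contains the other. A *nesting* is a set $\mathcal N$ of pairwise compatible nests, which must include $V(T)$ if $k\ge2$. A one-vertex tree has only the empty nesting. Put
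$$\deg\mathcal N=|E(T)|-|\mathcal N|,$$
and let $C(T)$ be the free graded $\Bbbk$-module on the nestings of $T$.

**Cutting along a nest.** For a nest $P$, let $T|P$ be the subtree it spans, and let $T/P$ be the tree obtained by contracting that subtree to a vertex. The nests compatible with $P$ are of two kinds:

- those contained in $P$, which are the nests of $T|P$;
- those disjoint from $P$ or strictly containing it, which are the preimages of the nests of $T/P$.

Nests of different kinds are always compatible. Within each kind, compatibility is the same as in the smaller tree. Taking unions therefore gives a bijection, under which degrees add:
$$\{\text{nestings of }T/P\}\times\{\text{nestings of }T|P\}\;\cong\;\{\text{nestings of }T\text{ containing }P\}.\tag{1}$$

Cutting along all members of $\mathcal N$ leaves one *piece* $T_N$ for each $N\in\mathcal N$. It is obtained from $T|N$ by contracting the maximal members of $\mathcal N$ strictly inside $N$. The edge sets of the pieces are non-empty and partition $E(T)$, so
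$$\deg\mathcal N=\sum_{N\in\mathcal N}\bigl(|E(T_N)|-1\bigr)\ge0.$$
By repeated use of (1), the nests that can be added to $\mathcal N$ correspond to the proper nests of its pieces.

**The operad.** Put $\mathcal O_\infty=\bigoplus_TC(T)$, with colours and symmetric group actions as in $\mathcal O$. Composition and differential are given by
$$(T,\mathcal N)\circ_i(U,\mathcal M)=\pm\,(T\circ_iU,\ \mathcal N\cup\mathcal M),\tag{2}$$
$$d\mathcal N=\sum_N\pm\,(\mathcal N\cup\{N\}).\tag{3}$$
In (2), vertex $i$ is replaced by $V(U)$ in every nest containing it, as in (1). In (3), $N$ runs over the nests that are not in $\mathcal N$ and are compatible with all its members. Section 6 checks that this is the operad of [O].

Define $\alpha:\mathcal O_\infty\to\mathcal O$ by $\alpha(T,\mathcal N)=T$ in degree $0$, and $\alpha=0$ in positive degrees. Call the signs in (2) and (3) *admissible* if $\mathcal O_\infty$ is a dg operad and $\alpha$ is a morphism of dg operads.

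> **Theorem.**
>
> **(a)** For any admissible signs, $\alpha:\mathcal O_\infty\to\mathcal O$ is a minimal model. Precisely, $\mathcal O_\infty$ is the free graded operad on the collection spanned by the elements
> $$g_T=(T,\{V(T)\}),\qquad |V(T)|\ge2,$$
> each $dg_T$ is quadratic in these generators, and $\alpha$ is a quasi-isomorphism.
>
> **(b)** Admissible signs exist.

## 3. The homology

> **Lemma.** Let $d$ be any operator on $C(T)$ of the form (3) with $d^2=0$. Then the homology of $C(T)$ is free of rank one, generated by the class of a nesting of degree $0$.

*Proof.* We use induction on the number of vertices. The case of one vertex is trivial. Otherwise choose a vertex $v$ with exactly one neighbouring vertex $w$, and put $P=\{v,w\}$.

Since $d$ only adds nests, the nestings containing $P$ span a subcomplex $C'$. By (1), $C'$ is $C(T/P)$ with a differential of the form (3), so the induction hypothesis applies to it. It remains to show that $C'$ has an acyclic complement.

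Let $\mathcal N$ be a nesting that does not contain $P$, and let $L$ be its smallest member containing $v$. Then $L\supsetneq P$. Since $v$ has only one neighbour,
$$M=L\setminus\{v\}$$
is a nest. It is compatible with every member of $\mathcal N$. Indeed, such a member contains $L$, is disjoint from $L$, or lies strictly inside $L$. In the last case it avoids $v$, and so lies in $M$.

The nest $M$ avoids $v$, and it depends only on the members of $\mathcal N$ that contain $v$. So inserting or deleting $M$ does not change $M$. The nestings not containing $P$ therefore fall into pairs
$$\mathcal N,\qquad \mathcal N^+=\mathcal N\sqcup\{M\}.$$
Call the first member of such a pair *open*. Define the *depth* of any nesting to be the number of its members that contain $v$.

Add a nest to an open nesting $\mathcal N$. If the new nest avoids $v$, then $M$ is unchanged, so the result is $\mathcal N^+$ or is open. If the new nest contains $v$, the depth increases. Thus
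$$d\mathcal N=\pm\,\mathcal N^+\;+\;(\text{open nestings})\;+\;(\text{nestings deeper than }\mathcal N^+).$$

Order the basis of $C(T)$ so that the elements $\mathcal N^+$ come last, by decreasing depth. Then replacing every $\mathcal N^+$ by $d\mathcal N$ is a triangular change of basis with diagonal entries $\pm1$. In the new basis,
$$C(T)=C'\ \oplus\bigoplus_{\mathcal N\text{ open}}\bigl(\Bbbk\,\mathcal N\xrightarrow{\ \cong\ }\Bbbk\,d\mathcal N\bigr)$$
as complexes. The two-term summands are acyclic. ∎

*Example.* Take the path with vertices $a,b,w,v$, in this order, and write nestings as bracketings. Three of its eleven nestings contain $(wv)$. The other eight are paired as follows:
$$abwv\mapsto(abw)v,\qquad (ab)wv\mapsto((ab)w)v,$$
$$a(bw)v\mapsto(a(bw))v,\qquad a(bwv)\mapsto a((bw)v).$$

## 4. Proof of part (a)

The free graded operad on the $g_T$ has a basis of tree monomials, each defined up to sign. A tree monomial is a rooted tree with numbered leaves and decorated nodes. The decoration of a node is a planar rooted tree with at least two vertices, whose vertices are identified with the inputs of that node, with matching colours.

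Substituting all the decorations into one another gives an operadic tree $T$ whose vertices are the leaves of the monomial. The leaves above any node form a nest, and these nests form a nesting.

Conversely, given $(T,\mathcal N)$, order the members of $\mathcal N$ and the singletons of $V(T)$ by inclusion, and decorate each $N\in\mathcal N$ by its piece $T_N$. This gives a tree monomial, and the two constructions are mutually inverse.

By (2), the canonical morphism from the free operad to $\mathcal O_\infty$ is therefore a bijection on bases, up to signs. Hence it is an isomorphism. Every term of $dg_T$ has two nests, so it is a monomial with two nodes.

Finally, $\alpha$ is the direct sum of the chain maps $C(T)\to\Bbbk\,T$. Each sends the homology generator given by the Lemma to $T$, so $\alpha$ is a quasi-isomorphism. ∎

## 5. Proof of part (b)

Take the exterior algebra with a generator $e$ of degree $1$ for each $e\in E(T)$ and a generator $x_N$ of degree $-1$ for each nest $N$. Let $\Lambda(T)$ be its quotient by the products $x_Nx_{N'}$ of incompatible nests. Identify a nesting with the monomial
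$$[\mathcal N]=\prod_{N\in\mathcal N}\Bigl(x_N\prod_{e\in E(T_N)}e\Bigr)\in\Lambda(T).$$
In each product, fix any order that does not depend on the numbering of the vertices. These monomials are linearly independent and have the correct degrees. Define
$$da=\theta_T\,a,\quad\text{where }\theta_T=\sum_Nx_N,\qquad\text{and}\qquad a\circ_ib=ab\in\Lambda(T\circ_iU).$$
In the product $ab$, edges and nests of $T$ and $U$ are regarded as edges and nests of $T\circ_iU$. These operations have the forms (3) and (2).

**They define a dg operad.** The sequential and parallel composition axioms are the identities $(ab)c=a(bc)$ and $abc=(-1)^{|b||c|}acb$. The units are the empty monomials. Equivariance holds because the vertex numbers were not used. Also $d^2=0$, because $\theta_T^2=0$.

The Leibniz rule is trivial if $U$ has one vertex. Otherwise $b$ contains the factor $x_{V(U)}$. By the description of compatible nests preceding (1), the terms of $\theta_{T\circ_iU}$ outside $\theta_T+\theta_U$ are killed by this factor. Hence
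$$d(ab)=(\theta_T+\theta_U)\,ab=(da)\,b+(-1)^{|a|}a\,(db).$$

**The map $\alpha$ is a morphism.** In degree $0$, every piece $T_N$ has a single edge $e_N$. Then $[\mathcal N]=\prod_N(x_Ne_N)$ is a product of commuting factors. So composition in degree $0$ carries no sign, and $\alpha$ preserves composition.

In degree $1$, one piece $T_N$ has two edges $e,f$, and all other pieces have one. Thus $[\mathcal N]=x_N\,ef\,R$, where $R$ is the product of the remaining factors, all of even degree. Exactly two nests $A,B$ can be added, corresponding to the edges $e,f$ of $T_N$. We get
$$d[\mathcal N]=(x_A+x_B)\,x_N\,ef\,R=-(x_Ae)(x_Nf)R+(x_Bf)(x_Ne)R.$$
This is $[\mathcal N\cup\{B\}]-[\mathcal N\cup\{A\}]$, which $\alpha$ sends to $T-T=0$. ∎

## 6. Agreement with Obradović's formulation

The Theorem is now proved. This section compares our definitions with those of [O], where $\Bbbk$ is a field of characteristic zero and the units are omitted.

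**Constructs are nestings.** The edge graph $\mathbf H_T$ has vertex set $E(T)$, with two edges adjacent when they share an endpoint. In [O], the basis of $C(T)$ consists of the *constructs* of $\mathbf H_T$. A construct of a connected graph $\mathbf H$ is a rooted tree $X\{C_1,\dots,C_p\}$ with $p\ge0$. Its root label $X$ is a non-empty set of vertices of $\mathbf H$, and the $C_j$ are constructs of the components of $\mathbf H\setminus X$, one for each component.

The non-empty connected subsets of $\mathbf H_T$ are the edge sets of nests. Two of them are disjoint and non-adjacent exactly when the nests are disjoint. So choosing $X$ is the same as choosing a family of pairwise disjoint proper nests, with $X$ the set of edges lying in none of them. By induction, constructs correspond bijectively to nestings. The construct of $\mathcal N$ is its inclusion tree, with the node $N$ labelled by $E(T_N)$.

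The degree in [O] is $|E(T)|$ minus the number of nodes, which is our degree. Composition in [O] grafts the second construct onto the node of the first given by the smallest nest containing vertex $i$, which is (2). The differential splits one node in two in all possible ways, which is (3). The generators in [O] are listed with one standard vertex numbering for each planar tree. Their orbits under the symmetric groups are our $g_T$.

**The presentation of $\mathcal O$.** In [O], the operad $\mathcal O$ is also described by generators and relations. That description follows from the Theorem.

The degree $0$ part of $\mathcal O_\infty$ is free on the two-vertex trees, which are the partial compositions $\circ_i$. A monomial of degree $1$ has exactly one three-vertex generator, and $d$ acts only on that generator. So $\mathcal O\cong H_0(\mathcal O_\infty)$ is the quotient of this free operad by the relations $dg_T=0$ for three-vertex trees $T$. Each relation equates the two ways of assembling $T$. These are the sequential and parallel associativity relations (A1) and (A2) of [O].

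**The printed signs.** In [O, §2.2.3], a term of $d$ has sign $(-1)^\delta$. Here $\delta$ counts the edges and leaves of the tree monomial to the left of the new edge, together with the internal edges below it. For a root with two children, this gives two plus signs, so $\alpha(dg_T)=2T$.

Changing $\alpha$ would not repair this. Let $T$ have root $1$ with children $2$ and $4$, from left to right, and let $3$ be a child of $2$. Adding $\{1,4\}$ and then $\{2,3\}$ gives exponents $0$ and $3$. The opposite order gives exponents $1$ and $0$. The resulting nesting therefore has coefficient $-2$ in $d^2g_T$.

Section 5 supplies correct signs on the same basis and with the same terms. Part (a) of the Theorem applies equally to any other admissible correction.

## References

- **[BE]** B. Braun, R. Ehrenborg, *The complex of non-crossing diagonals of a polygon*, arXiv:0802.1320.
- **[BMO]** M. Batanin, M. Markl, J. Obradović, *Minimal models for graph-related (hyper)operads*, arXiv:2002.06640.
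- **[CIO]** P.-L. Curien, J. Ivanović, J. Obradović, *Syntactic aspects of hypergraph polytopes*, arXiv:1708.02780.
- **[DP]** K. Došen, Z. Petrić, *Hypergraph polytopes*, Topology Appl. 158 (2011), 1405–1444.
- **[DV]** M. Dehling, B. Vallette, *Symmetric homotopy theory for operads*, arXiv:1503.02701.
- **[F]** R. Forman, *Morse theory for cell complexes*, Adv. Math. 134 (1998), 90–145.
- **[GK]** E. Getzler, M. Kapranov, *Modular operads*, Compositio Math. 110 (1998), 65–126.
- **[KW]** R. M. Kaufmann, B. C. Ward, *Koszul Feynman categories*, arXiv:2108.09251.
- **[L]** P. van der Laan, *Coloured Koszul duality and strongly homotopy operads*, arXiv:math/0312147.
- **[O]** J. Obradović, *Combinatorial homotopy theory for operads*, arXiv:1906.06260.
- **[W]** B. C. Ward, *Massey products for graph homology*, arXiv:1903.12055.
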